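\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title[Fully realizable abelian groups]{A short classification of the fully realizable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is fully realizable if it is the unit group of a ring to which all of its endomorphisms extend. Chebolu and Lockridge determined the fully realizable groups among the groups of odd order and the torsion-free, torsion, and finitely generated abelian groups. We give a short proof of their theorem. The restrictions come from computing with two explicit units, and the examples come from one functorial quotient of the group algebra over $\F_2$. The same arguments classify all fully realizable abelian groups.
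\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

Problem 72 in Fuchs' book \cite{F60} asks for a description of the abelian groups that are unit groups of rings. Answers are known for cyclic groups (\cite{Gil63, PS70}), for groups of odd order (\cite{Dit71}), and for indecomposable abelian groups (\cite{CL15}), among other families. In \cite{CL23}, Chebolu and Lockridge introduced a version of the problem that takes maps into account. A ring $R$ {\bf fully realizes} a group $G$ if $R^\times \cong G$ and each endomorphism of $R^\times$ is the restriction of a ring endomorphism of $R$, which we call a {\bf lift}. When such a ring exists, $G$ is {\bf fully realizable}. (Rings have an identity, and ring homomorphisms preserve it.) Writing $\C_n$ for the cyclic group of order $n \leq \infty$, we may state their main result as follows.

\begin{theorem}[{\cite[Theorem 1.1]{CL23}}] \label{main}
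\leavevmode
\begin{enumerate}
\item All torsion-free abelian groups are fully realizable. \label{tf}
\item A group of odd order is fully realizable if and only if it is $\C_1$ or $\C_3$. \label{odd}
\item A torsion abelian group is fully realizable if and only if it is isomorphic to $W \times H$ for an elementary abelian $2$-group $W$ and a subgroup $H \leq \C_{12}$. \label{tor}
\item A finitely generated abelian group is fully realizable if and only if it is isomorphic to $W \times H$ or to $W \times \C_\infty^r$, with $W$ a finite elementary abelian $2$-group, $H \leq \C_{12}$, and $r \geq 1$. \label{fg}
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in \cite{CL23}; the sequel \cite{CL24}, on nonabelian groups, quotes the result. That proof passes to direct summands and rules them out by several methods. It counts endomorphisms of products of finite fields, imports nonrealizability results from \cite{CL15}, treats divisible and unbounded $p$-groups separately, and, to exclude $\C_\infty \times \C_3$, analyzes the quotients of $\F_2[A] \times \F_4[A]$ for an indecomposable group $A$.

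We replace these steps with two computations. Applying a lift of inversion to the unit $1 + g + \cdots + g^{m-1}$, where $m$ is $3$ or $5$, shows that every torsion element satisfies $g^{12} = 1$. Applying lifts of two projections to the unit $1 + (y + y^2)(1 + x)$ excludes $\C_3 \times \C_3$, $\C_4 \times \C_4$, $\C_\infty \times \C_3$, and $\C_\infty \times \C_4$ together. For existence, we choose relations that every group homomorphism visibly preserves, so that only a unit group remains to be computed. We assume nothing beyond textbook facts about abelian groups and finite rings.

Because the bound $g^{12} = 1$ is obtained without passing to a summand, it applies to mixed groups as well, and a few more lines settle the whole abelian case. An abelian group is {\bf $n$-divisible} if each of its elements is an $n$th power.

\begin{theorem} \label{all}
An abelian group is fully realizable if and only if it is isomorphic to $V \times W \times \C_n$, where $n \in \{1, 3, 4, 12\}$, $V$ is an $n$-divisible torsion-free abelian group, and $W$ is an elementary abelian $2$-group.
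\end{theorem}

\noindent The `if' direction is contained in \cite[5.6, 6.4]{CL23}. We have not found the converse in the literature.

Several ingredients are borrowed. The reduction to characteristic $2$, the use of invariant ideals, and Proposition \ref{products} are from \cite[\S 3]{CL23}. The rings we construct also occur there, with different presentations, as do relations of the form $(1 + g)(1 + t) = 0$; see \cite[3.8, 5.5, 5.6]{CL23}. Proposition \ref{factor} follows the plan of \cite[5.4]{CL23}, which treats $\C_4$ using the unit $1 + x + y$; what we add is a unit that works for $\C_3$ too. The sums in Proposition \ref{twelve} are the familiar cyclotomic units, and a relative of our use of inversion, involving the transpose inverse of matrices, appears in \cite{CL24}. The commutativity argument in \S 4 is essentially Ditor's (\cite{Dit71}).

We define our rings and compute the first examples in \S 2, which proves item (\ref{tf}). The general propositions are in \S 3. Items (\ref{odd}), (\ref{tor}), and (\ref{fg}) are deduced in \S 4, \S 5, and \S 6, and Theorem \ref{all} in \S 7.

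\section{Basic Examples}

For an abelian group $G$, put
\[
\Lambda(G) = \F_2[G]/J_G, \qquad J_G = \big( (1 + g)(1 + t) \; : \; g, t \in G, \ t^2 = 1 \big).
\]
A homomorphism $\phi \colon G \longrightarrow G'$ of abelian groups carries each listed generator of $J_G$ to one of $J_{G'}$. It therefore induces a ring homomorphism $\Lambda(\phi) \colon \Lambda(G) \longrightarrow \Lambda(G')$, and $\Lambda$ is a functor. We write $\Lambda(G)^\times = G$ to mean that the natural map $G \longrightarrow \Lambda(G)^\times$ is bijective. Whenever this holds, $\Lambda(G)$ fully realizes $G$, because $\Lambda(\phi)$ lifts $\phi$.

\begin{example}[Torsion-free abelian groups] \label{extf}
If $V$ is torsion-free abelian, then $\Lambda(V) = \F_2[V]$, and a classical argument (cf.\ \cite{Hig40}) gives $\Lambda(V)^\times = V$. Suppose $uv = 1$. The supports of $u$ and $v$ generate a free abelian group of finite rank, which we order lexicographically. The product of the largest elements of the two supports occurs just once in the expansion of $uv$, and so does the product of the smallest. Both products must equal $1$, so each support has a single element. This proves Theorem \ref{main} (\ref{tf}).
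\end{example}

\begin{example}[The cyclic groups of orders 2, 3, and 4] \label{excyc}
We have $\Lambda(\C_n)^\times = \C_n$ for $n = 2, 3, 4$. For $n = 2$ and $n = 3$ the ideal $J_{\C_n}$ is zero, and the rings $\F_2[\C_2] \cong \F_2[z]/(z^2)$ and $\F_2[\C_3] \cong \F_2 \times \F_4$ have two and three units, respectively. For $\C_4 = \langle y \rangle$, the ideal is generated by $(1 + y)(1 + y^2) = (1 + y)^3$. Setting $z = 1 + y$, we get $\Lambda(\C_4) \cong \F_2[z]/(z^3)$. This ring has four units, and $y = 1 + z$ has order $4$ in it.
\end{example}

\section{Preliminaries}

If $R$ fully realizes $G$, we identify $G$ with $R^\times$. A lift of the trivial endomorphism fixes $-1$ and also sends it to $1$, so $2 = 0$ in $R$. In particular, squaring is additive on commuting elements. The next two propositions contain all the restrictions we need on abelian groups.

\begin{proposition} \label{twelve}
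In a fully realizable abelian group, every element $g$ of finite order satisfies $g^{12} = 1$.
\end{proposition}

\begin{proof}
We may assume that the order $N$ of $g$ is a prime power, so that some $m \in \{3, 5\}$ is prime to $N$. In $\F_2[X]$ we have $\gcd(X^m + 1, X^N + 1) = X + 1$. The polynomial $1 + X + \cdots + X^{m-1}$ divides $X^m + 1$ and does not vanish at $1$, so it is prime to $X^N + 1$. Hence, in a ring that fully realizes the group,
\[ u = 1 + g + \cdots + g^{m-1} \]
is a unit. Inversion is an endomorphism of an abelian group. Applying a lift of it, we find
\[ u^{-1} = 1 + g^{-1} + \cdots + g^{1-m} = g^{1-m} u, \]
so $u^2 = g^{m-1}$. For $m = 3$ this reads $1 + g^2 + g^4 = g^2$, and $g^4 = 1$. For $m = 5$ it reads $1 + g^2 + g^6 + g^8 = 0$, that is, $(1 + g^2)(1 + g^6) = 0$. Multiplying by $1 + g^2 + g^4$ gives $(1 + g^6)^2 = 0$, and $g^{12} = 1$.
\end{proof}

\begin{proposition} \label{factor}
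Let $m \in \{3, 4\}$. If there is a surjective group homomorphism $h \colon A \longrightarrow \C_m$, then $A \times \C_m$ is not fully realizable.
\end{proposition}

\begin{proof}
Suppose some ring fully realizes $A \times \C_m$. Let $y$ generate the factor $\C_m$ and choose $x \in A$ with $h(x) = y$; these two units commute. Put
\[ c = y + y^2, \qquad u = 1 + c(1 + x). \]
If $m = 4$, then $c^4 = 0$ and so $u^4 = 1$. If $m = 3$, then $c^2 = c$ and so $u = (1 + c) + cx$ has inverse $(1 + c) + cx^{-1}$. In either case $u$ is a unit, hence an element of $A \times \C_m$.

A lift of the projection onto $A$ kills $c$, and a lift of the projection onto $\C_m$ kills $1 + x$. Both coordinates of $u$ are therefore trivial, which means that $c(1 + x) = 0$. Now apply a lift of the endomorphism $(a, t) \mapsto (1, h(a)t)$, which sends both $x$ and $y$ to $y$. We obtain $y(1 + y)^2 = 0$, so $y^2 = 1$. This is impossible, as $y$ has order $m$.
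\end{proof}

Two further propositions build all the groups we need from the examples in \S 2.

\begin{proposition} \label{adjoin}
Let $A$ be an abelian group with $\Lambda(A)^\times = A$, let $W$ be an elementary abelian $2$-group, and let $G = A \times W$. Then $\Lambda(G)^\times = G$, and so $G$ is fully realizable.
\end{proposition}

\begin{proof}
Let $\iota \colon \Lambda(A) \longrightarrow \Lambda(G)$ and $\pi \colon \Lambda(G) \longrightarrow \Lambda(A)$ be induced by the inclusion and the projection. For $a \in A$ and $w, w' \in W$, the defining relations of $\Lambda(G)$ give
\[ aw = a + (1 + w), \qquad (1 + w) + (1 + w') = 1 + ww'. \]
Thus any element $r = \sum a_i w_i$ of $\Lambda(G)$ equals $\iota(s) + (1 + w)$, where $s = \sum a_i \in \Lambda(A)$ and $w = \prod w_i$. If $r$ is a unit, then so is $\pi(r) = s$. Hence $s = a$ for some $a \in A$, and $r = a + (1 + w) = aw$. This shows that $G \longrightarrow \Lambda(G)^\times$ is onto.

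Suppose next that $aw = 1$ in $\Lambda(G)$. Applying $\pi$ shows that $a = 1$ in $A$. If $w \neq 1$, then, $W$ being a vector space over $\F_2$, some homomorphism $\chi \colon G \longrightarrow \C_2$ has $\chi(w) \neq 1$. But then $\Lambda(\chi)(w) \neq 1$ by Example \ref{excyc}, a contradiction.
\end{proof}

\begin{proposition} \label{products}
Let $A$ and $B$ be fully realizable abelian groups. If all homomorphisms $A \longrightarrow B$ and $B \longrightarrow A$ are trivial, then $A \times B$ is fully realizable.
\end{proposition}

\begin{proof}
Take the product of rings that fully realize $A$ and $B$. Each endomorphism of $A \times B$ has the form $\alpha \times \beta$, and it is lifted by the product of lifts of $\alpha$ and $\beta$.
\end{proof}

\section{Groups of odd order}

\begin{proof}[Proof of Theorem \ref{main} (\ref{odd})]
The groups $\C_1$ and $\C_3$ are covered by Examples \ref{extf} and \ref{excyc}. Conversely, let $R$ fully realize a group $G$ of odd order, and let $S \subseteq R$ be the $\F_2$-span of $G$, a finite ring. If $a \in S$ and $a^2 = 0$, then $(1 + a)^2 = 1$, so $a = 0$ because $G$ has no element of order $2$. Thus $S$ has no nonzero nilpotent elements. A finite ring without nonzero nilpotent ideals is a product of matrix rings over fields, by the Artin--Wedderburn theorem and Wedderburn's little theorem (\cite[\S\S 3, 4, 13]{Lam01}). Here the matrices must be $1 \times 1$, so $S$ is commutative and $G$ is abelian. Proposition \ref{twelve} now gives $G \cong \C_3^b$, and Proposition \ref{factor} gives $b \leq 1$.
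\end{proof}

\section{Torsion abelian groups}

We use the Pr\"ufer--Baer theorem: an abelian group of finite exponent is a direct sum of cyclic groups (\cite[Theorem 17.2]{F70}).

\begin{proof}[Proof of Theorem \ref{main} (\ref{tor})]
By Proposition \ref{twelve}, a fully realizable torsion abelian group has exponent dividing $12$, so it is a direct sum of cyclic groups of orders $2$, $3$, and $4$. Proposition \ref{factor} allows at most one summand of order $3$ and at most one of order $4$. The group therefore has the stated form.

Conversely, consider $W \times H$. After moving a direct factor $\C_2$ of $H$, if there is one, into $W$, this group is $B$ or $B \times \C_3$, where $B = \C_1 \times W$ or $B = \C_4 \times W$. Proposition \ref{adjoin} shows that $B$ is fully realizable. Since $B$ is a $2$-group, Proposition \ref{products} shows that $B \times \C_3$ is as well.
\end{proof}

\section{Finitely generated abelian groups}

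\begin{proof}[Proof of Theorem \ref{main} (\ref{fg})]
Finite groups were handled in \S 5, so let $G$ be an infinite finitely generated abelian group. Write $G$ as a product of $\C_\infty^r$, with $r \geq 1$, and nontrivial cyclic groups of prime power order. If $G$ is fully realizable, then these finite factors have order $2$, $3$, or $4$ by Proposition \ref{twelve}. As $\C_\infty$ maps onto both $\C_3$ and $\C_4$, Proposition \ref{factor} leaves only order $2$, so $G \cong W \times \C_\infty^r$. Conversely, such a group is fully realizable by Example \ref{extf} and Proposition \ref{adjoin}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Arbitrary abelian groups}

One more standard fact is needed here: if the torsion subgroup of an abelian group has finite exponent, then it is a direct summand (\cite[Theorem 27.5]{F70}). We write $V^{(m)}$ for the subgroup of $m$th powers in $V$.

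\begin{proof}[Proof of Theorem \ref{all}]
Let $G$ be a fully realizable abelian group. Its torsion subgroup $T$ has exponent dividing $12$ by Proposition \ref{twelve}. Hence $G = V \times T$ with $V$ torsion-free, and $T$ is a direct sum of cyclic groups of orders $2$, $3$, and $4$. Applying Proposition \ref{factor} to $G$, we see that $T = W \times \C_n$ with $n \in \{1, 3, 4, 12\}$, and that $V$ has no quotient $\C_m$ when $m \in \{3, 4\}$ divides $n$.

It suffices to show that $V^{(m)} = V$ for each such $m$. If not, choose $v \in V \setminus V^{(p)}$, where $p$ is the prime dividing $m$. The class of $v$ in $V/V^{(m)}$ has order $m$. This is clear for $m = 3$; for $m = 4$ it holds because $v^2 = u^4$ would force $v = u^2$. By the Pr\"ufer--Baer theorem, $V/V^{(m)}$ then has a cyclic summand of order $m$, a contradiction.

Conversely, let $G = V \times W \times \C_n$ be as in the statement. If $4 \nmid n$, put $B = V \times W$, which is fully realizable by Proposition \ref{adjoin}. If $4 \mid n$, put $B = V \times (\C_4 \times W)$. As $V$ is then $4$-divisible and torsion-free, there are no nontrivial maps between $V$ and $\C_4 \times W$, so $B$ is fully realizable by Propositions \ref{adjoin} and \ref{products}. If $3 \nmid n$, then $G \cong B$. Otherwise $G \cong B \times \C_3$, where $B$ is $3$-divisible and has no element of order $3$, and Proposition \ref{products} applies once more.
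\end{proof}

\end{document}
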